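\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\newenvironment{dem}{\noindent{\bf Proof:}}{\hspace{\stretch{1}}$\Box$\medskip}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf A Sharp Rational Convexity Theorem for Lagrangian Submanifolds with Lipschitz Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small{\bf Abstract}: The theorem of Duval and Sibony on the rational convexity of smooth compact Lagrangian submanifolds of $\C^n$ is extended to Lagrangians which are locally Lipschitz graphs of slope less than $1$. The constant $1$ is shown to be the best one valid in all dimensions. Without a restriction on the slope, the theorem fails in every dimension $n\geq2$, even for a Lagrangian which is differentiable everywhere and smooth except at one point.}

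%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The rational hull of a compact set $K\subset\C^n$ is
\begin{equation*}
\widehat K:=\{z\in\C^n \mid f(z)\neq0 \text{ for every polynomial $f$ without zeros on }K\},
\end{equation*}
and $K$ is rationally convex if $\widehat K=K$. This property is necessary for the rational functions with poles off $K$ to be dense in $C(K)$. When $K$ is a real submanifold, two kinds of hypotheses are classically used to obtain convexity and approximation.

The first kind is metric. It goes back to Wermer \cite{Wermer} and to H\"ormander and Wermer \cite{HW}, who studied polynomial approximation on graphs over a real subspace with Lipschitz constant less than $1$. Imposed locally on a closed manifold, this condition does not imply rational convexity, since every smooth totally real submanifold satisfies it.

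The second kind is symplectic. Duval \cite{Duval} proved that smooth compact Lagrangian surfaces in $\C^2$ are rationally convex. Duval and Sibony \cite{DS} then showed that a smooth compact totally real submanifold of $\C^n$ is rationally convex exactly when it is isotropic for some K\"ahler form. Much later work asks which singularities this theorem tolerates. Transverse double points were treated by Gayet \cite{Gayet}, quadratic self-tangencies by Duval and Gayet \cite{DG}, and open Whitney umbrellas by Shafikov and Sukhov \cite{SS}. We also refer to \cite{Mitrea} for immersions, to \cite{BS} for subsets of totally real manifolds, and to \cite{NS} for the role of singular Lagrangians in the topology of rationally convex domains.

Being Lagrangian is a condition on first derivatives, and it makes sense for Lipschitz submanifolds. The question addressed here is whether the Duval--Sibony theorem holds at this level of regularity, where no local model for the singularities is available. We use the following terms (see Section~\ref{s_lag}):
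\begin{itemize}
\item
$L$ has {\it slope at most $\theta$} if it is locally, in suitable complex affine coordinates, a graph $y=\psi(x)$ over $\R^n$ with $\psi$ a $\theta$-Lipschitz map,
\item
$L$ is {\it Lagrangian} for a K\"ahler form $\omega$ if $\omega$ vanishes on almost every tangent space of $L$.
\end{itemize}
Our answer has three parts, the last two of which concern the standard form.

\medskip
\noindent{\bf Theorem} {\it
\begin{enumerate}[{\rm(i)}]
\item
Let $L\subset\C^n$ be compact, of slope at most $\theta<1$, and Lagrangian for some K\"ahler form. Then $L$ is rationally convex, and the rational functions with poles off $L$ are dense in $C(L)$.
\item
For every $\theta>1$ there are an integer $n$ and a Lagrangian torus in $\C^n$, of slope at most $\theta$, which is not rationally convex.
\item
For every $n\geq2$ there is a bi-Lipschitz embedded Lagrangian torus in $\C^n$, differentiable everywhere and $C^\infty$ except at one point, whose rational hull has non-empty interior.
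\end{enumerate}}

The positive results quoted above deal with totally real manifolds of class at least $C^1$, their subsets, or singularities of a prescribed form. Part (i) covers all $C^1$ Lagrangians and allows tangent planes which are continuous nowhere. We know of no earlier result, positive or negative, for general Lipschitz Lagrangians. Two points are not decided here: the case $\theta=1$, and the best slope in a given dimension.

The proof of (i) superposes Gaussian wave packets along $L$, with phases tuned by a primitive of the Liouville form. This construction is used in \cite{BPU} for Bohr--Sommerfeld Lagrangians and in \cite{RS} for graphs of canonical transformations; see also \cite{AGM}. The superposition is normally evaluated by stationary phase, which is unavailable for us because $L$ need not become flat under magnification. We multiply each packet by a polynomial, so that on $L$ it imitates a much narrower Gaussian of the type used by Baouendi and Treves \cite{BT}. The integral of the latter is computed exactly by Stokes' theorem.

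Section~\ref{s_lag} contains the definitions and the construction of the action. Part (i) is Theorem~\ref{thm:convex}, proved in Section~\ref{s_packets}. Parts (ii) and (iii) follow from Theorems~\ref{thm:disc} and~\ref{thm:point} in Section~\ref{s_hull}, which can be read independently of Section~\ref{s_packets}. A Gaussian integral is computed in the appendix.

As for notation, we write $z=x+iy$ and $z\cdot w=\sum z_jw_j$, without conjugation, and we set $q(z)=z\cdot z$. The standard form is $\omega_0=\sum\dd x_j\wedge\dd y_j$, that is $\omega_0(z,w)=\Im(\bar z\cdot w)$. The open unit disc of $\C$ is $\D$. The letters $c$ and $C$ denote positive constants.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lipschitz Lagrangians, Actions} \label{s_lag}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Every K\"ahler form on $\C^n$ can be written $\omega=2i\partial\dbar\varphi$ with $\varphi$ smooth and strictly plurisubharmonic. Then $\omega=\dd\lambda$, where $\lambda:=2\,\Im\partial\varphi$.

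\begin{defn}[Slope]
A compact set $L\subset\C^n$ has {\bf slope at most $\theta$} if each of its points has an open neighbourhood $O$ such that, in some complex affine coordinates,
\begin{equation*}
L\cap O=\{Z(x) \mid x\in\R^n,\ |x|<1\},\qquad Z(x)=x+i\psi(x),
\end{equation*}
where $\psi$ is $\R^n$-valued and $\theta$-Lipschitz. We call $L\cap O$ a {\bf chart}. The set $L$ is {\bf Lagrangian} for $\omega$ if $Z^*\omega=0$ almost everywhere in each chart.
\end{defn}

\begin{rem} \label{rem:slope}
$ $
\begin{enumerate}[{\rm(i)}]
\item
A closed Lagrangian submanifold of class $C^1$ is totally real, so it has slope at most $\theta$ for every $\theta>0$.
\item
Composing $\psi$ with the nearest-point projection onto the closed unit ball, we extend a chart to an entire $\theta$-Lipschitz graph $M$. If $\theta<1$, then
\begin{equation} \label{eq:q}
\Re q(z-\zeta)\geq\frac{1-\theta^2}{2}|z-\zeta|^2\qquad\text{for }z,\zeta\in M.
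\end{equation}
\end{enumerate}
\end{rem}

The Lagrangian condition will be used only through the next lemma.

\begin{lem}[Action] \label{lem:action}
On each chart of a Lagrangian $L$ there is a real Lipschitz function $S$, called an action, such that $\dd(S\circ Z)=Z^*\lambda$ almost everywhere. For $z,\zeta$ in the chart,
\begin{equation} \label{eq:action}
|S(z)-S(\zeta)-\lambda_\zeta(z-\zeta)|\leq C|z-\zeta|^2.
\end{equation}
On the intersection of two charts, the actions differ by a locally constant function.
\end{lem}

\begin{dem}
The mollifications of $Z$ converge locally uniformly, and their derivatives converge boundedly almost everywhere. Hence $\dd(Z^*\lambda)=Z^*\omega=0$ in the sense of distributions. A closed bounded $1$-form on a ball has a Lipschitz primitive, which gives $S$.

For fixed $\zeta=Z(x_0)$, the Lipschitz function $x\mapsto S(Z(x))-\lambda_\zeta(Z(x)-\zeta)$ has differential $(\lambda_{Z(x)}-\lambda_\zeta)\circ DZ(x)=O(|x-x_0|)$ almost everywhere. This proves \eqref{eq:action}. Finally, transition maps between charts are bi-Lipschitz, so by the chain rule the difference of two actions has zero differential almost everywhere.
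\end{dem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wave Packets and Rational Approximation} \label{s_packets}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $L$ has slope at most $\theta<1$ and is Lagrangian for $\omega=2i\partial\dbar\varphi$.

\begin{thm} \label{thm:convex}
Every continuous function on $L$ is a uniform limit of quotients $F/F_1$ of polynomials with $F_1$ zero-free on $L$. In particular, $L$ is rationally convex.
\end{thm}

We prepare the proof with two results. The first one shows that, on a half-plane, an exponential of large type can be imitated by polynomials up to an error of small type.

\begin{lem} \label{lem:poly}
For all $a,\Lambda,\eta>0$ there is a polynomial $E$ such that
\begin{equation*}
|E(w)-e^{-\Lambda w}|\leq\eta\,e^{a|w|}\qquad\text{whenever }\Re w\geq0.
\end{equation*}
\end{lem}

\begin{dem}
Let $\mathcal P$ be the closure of the polynomials for the norm $\sup_{\Re w\geq0}e^{-a|w|}|f(w)|$. Suppose that, for some $t\geq0$, all the functions $w^me^{-tw}$, $m\geq0$, belong to $\mathcal P$. This is true for $t=0$. The norm of $w^me^{-tw}$ is at most $m!\,a^{-m}$, so for $0\leq s\leq a/2$ the series
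\begin{equation*}
w^me^{-(t+s)w}=\sum_{j\geq0}\frac{(-s)^j}{j!}\,w^{m+j}e^{-tw}
\end{equation*}
converges in norm. The same property therefore holds for $t+s$, and we reach $t=\Lambda$ in finitely many steps.
\end{dem}

\begin{prop} \label{prop:local}
Let $g\in C(L)$ have compact support in a chart with action $S$, and let $\eps>0$. For every sufficiently large real number $k$ there is a polynomial $F$ such that
\begin{equation*}
|e^{-k\varphi}F-e^{ikS}g|\leq\eps\qquad\text{on }L.
\end{equation*}
\end{prop}

\begin{dem}
We work in the coordinates of the chart and extend $g$ by zero to the entire graph $M$ of Remark~\ref{rem:slope}. Introduce the Levi polynomial
\begin{equation*}
h_\zeta(z)=\varphi(\zeta)+2\sum_j\varphi_{z_j}(\zeta)(z_j-\zeta_j)+\sum_{j,l}\varphi_{z_jz_l}(\zeta)(z_j-\zeta_j)(z_l-\zeta_l).
\end{equation*}
By strict plurisubharmonicity, there are $a,\delta>0$ such that
\begin{equation} \label{eq:levi}
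\Re h_\zeta(z)-\varphi(z)\leq-2a|z-\zeta|^2\qquad\text{for }\zeta\in L,\ z\in\C^n,\ |z-\zeta|\leq\delta.
\end{equation}
We decrease $\delta$ so that every point of $L$ within distance $\delta$ of $\supp g$ belongs to the chart. Fix a smooth function $\chi:\C^n\to[0,1]$, equal to $1$ for $|w|\leq\delta/2$ and supported in $|w|<\delta$. Given $\Lambda\geq1$ and $\eta>0$, take $E$ from Lemma~\ref{lem:poly} and set, for $z\in\C^n$,
\begin{equation*}
G_k(z):=\Big(\frac{\Lambda k}{\pi}\Big)^{n/2}\int_ME\big(kq(z-\zeta)\big)\,e^{k(h_\zeta(z)+iS(\zeta))}\chi(z-\zeta)g(\zeta)\,\dd\zeta.
\end{equation*}
Here $\dd\zeta=\dd\zeta_1\wedge\dots\wedge\dd\zeta_n$, which equals $\det(I+iD\psi(x))\,\dd x$ on $M$.

We first evaluate $G_k$ at a point $z\in L$. If $z$ is at distance more than $\delta$ from $\supp g$, then $G_k(z)=g(z)=0$. Otherwise $z$ is in the chart and
\begin{equation} \label{eq:onL}
e^{-k(\varphi(z)+iS(z))}G_k(z)=\Big(\frac{\Lambda k}{\pi}\Big)^{n/2}\int_ME\big(kq(z-\zeta)\big)e^{k\Phi(z,\zeta)}\chi(z-\zeta)g(\zeta)\,\dd\zeta,
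\end{equation}
with the complex phase
\begin{equation*}
\Phi(z,\zeta)=h_\zeta(z)-\varphi(z)+i\big(S(\zeta)-S(z)\big).
\end{equation*}
On the support of the integrand, \eqref{eq:action} and \eqref{eq:levi} give
\begin{equation*}
|\Phi|\leq C|z-\zeta|^2,\qquad\Re\Phi\leq-2a|z-\zeta|^2.
\end{equation*}
We simplify \eqref{eq:onL} in three steps. The constants below do not depend on $z$, $k$, $\Lambda$ or $\eta$.
\begin{itemize}
\item
We have $\Re q(z-\zeta)\geq0$ and $|q(z-\zeta)|\leq|z-\zeta|^2$. Replacing $E(kq)$ by $e^{-\Lambda kq}$ therefore causes an error of at most
\begin{equation*}
C\eta(\Lambda k)^{n/2}\int_Me^{-ak|z-\zeta|^2}|\dd\zeta|\leq C\eta\Lambda^{n/2}.
\end{equation*}
\item
Since $\Re\Phi\leq0$, we have $|e^{k\Phi}-1|\leq Ck|z-\zeta|^2$. By \eqref{eq:q}, replacing next $e^{k\Phi}$ by $1$ causes an error of at most
\begin{equation*}
C(\Lambda k)^{n/2}\int_Mk|z-\zeta|^2e^{-c\Lambda k|z-\zeta|^2}|\dd\zeta|\leq C/\Lambda.
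\end{equation*}
\item
The remaining kernel $(\Lambda k/\pi)^{n/2}e^{-\Lambda kq(z-\zeta)}\dd\zeta$ has integral $1$ over $M$ by \eqref{eq:gauss}. By \eqref{eq:q}, it is dominated by a constant multiple of a Gaussian approximate identity. Its integral against $\chi(z-\zeta)g(\zeta)$ thus tends to $g(z)$ as $k\to\infty$, uniformly in $z$.
\end{itemize}
We choose $\Lambda$ large and then $\eta$ small, which fixes $E$. For all large $k$ we obtain $|e^{-k\varphi}G_k-e^{ikS}g|\leq\eps/2$ on $L$.

It remains to make $G_k$ holomorphic. Only $\chi$ contributes to $\dbar G_k$, and $\dbar\chi(z-\zeta)$ vanishes for $|z-\zeta|<\delta/2$. As $E$ is a fixed polynomial, \eqref{eq:levi} gives
\begin{equation*}
e^{-k\varphi}|\dbar G_k|\leq e^{-ck}\qquad\text{on }\C^n
\end{equation*}
for large $k$. Let $B$ be an open ball containing $L$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Hormander}, there is $v_k$ on $B$ with $\dbar v_k=\dbar G_k$ and
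\begin{equation*}
\int_B|v_k|^2e^{-2k\varphi}\leq C_B\int_B|\dbar G_k|^2e^{-2k\varphi},
\end{equation*}
where $C_B$ depends only on $B$. Apply the standard interior estimate (see \cite{HW})
\begin{equation*}
|v(z)|\leq C\Big(r^{-n}\Vert v\Vert_{L^2(B(z,r))}+r\sup_{B(z,r)}|\dbar v|\Big)
\end{equation*}
with $z\in L$ and $r=1/k$. The oscillation of $k\varphi$ on such a ball is bounded, so $e^{-k\varphi}v_k\to0$ uniformly on $L$. The function $G_k-v_k$ is holomorphic on $B$, and we take for $F$ one of its Taylor polynomials of high degree.
\end{dem}

\noindent{\bf Proof of Theorem~\ref{thm:convex}:}
Let $(\chi_\alpha)$ be a finite continuous partition of unity on $L$, each $\chi_\alpha$ having compact support in a chart with action $S_\alpha$. By Lemma~\ref{lem:action}, $S_\alpha-S_\beta$ takes finitely many values on the compact set $\supp\chi_\alpha\cap\supp\chi_\beta$. Dirichlet's theorem on simultaneous approximation gives arbitrarily large $k$ such that $|e^{ik(S_\alpha-S_\beta)}-1|\leq1/2$ on all these sets. For such $k$, the function
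\begin{equation*}
\sigma_k:=\sum_\alpha\chi_\alpha e^{ikS_\alpha}
\end{equation*}
satisfies $|\sigma_k|\geq1/2$ on $L$.

Let $f\in C(L)$ and $0<\eps\leq1/4$. Apply Proposition~\ref{prop:local} to the functions $\chi_\alpha f$ and $\chi_\alpha$, with one large $k$ as above, and sum over $\alpha$. We get polynomials $F$ and $F_1$ such that
\begin{equation*}
|e^{-k\varphi}F-f\sigma_k|\leq\eps,\qquad|e^{-k\varphi}F_1-\sigma_k|\leq\eps\qquad\text{on }L.
\end{equation*}
Hence $|e^{-k\varphi}F_1|\geq1/4$ and $|F/F_1-f|\leq4(1+\sup|f|)\eps$ on $L$.

If $p\in\widehat L$, a rational function with denominator zero-free on $L$ takes at $p$ a value which it also takes on $L$. Evaluation at $p$ therefore extends to a character of $C(L)$, which is evaluation at some point of $L$. Testing on the coordinate functions shows that this point is $p$.
\hspace{\stretch{1}}$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
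\section{Lagrangians with Non-Trivial Hull} \label{s_hull}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From here on the form is $\omega_0$. Points of the hull will be detected by the argument principle, as in \cite{Stolzenberg}: if a polynomial has winding number zero along the boundary of an analytic disc, then it does not vanish on the disc.

Both examples are compactly supported modifications of $\R^n$. To turn them into tori, take a smooth Jordan curve $\Gamma\subset\C$ which meets the square $\{|x|,|y|\leq2\}$ exactly in $[-2,2]$. Then $\Gamma^n$ is a Lagrangian torus with a flat piece, into which a small homothetic copy of the modification can be inserted.

\subsection{Slopes Larger than One}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thm} \label{thm:disc}
For every $\theta>1$ there are an integer $n$, a compactly supported function $u\in C^1(\R^n;\R)$ with $\theta$-Lipschitz gradient, and a non-constant continuous map $g:\overline\D\to\C^n$, holomorphic on $\D$, such that
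\begin{equation*}
g(\partial\D)\subset M:=\{x+i\nabla u(x) \mid x\in\R^n\}.
\end{equation*}
The disc $g(\overline\D)$ is not contained in $M$, but it lies in the rational hull of the part of $M$ above a large closed ball.
\end{thm}

The graph $M$ is Lagrangian because the Hessian of $u$ is symmetric almost everywhere. We obtain $u$ from the following sharp form of Whitney's extension theorem, due to Wells \cite{Wells} (see also \cite{ALM}).

\begin{lem}[Wells] \label{lem:wells}
Let $X\subset\R^n$, $f:X\to\R$, $Y:X\to\R^n$ and $\theta>0$. Suppose that, for all $x,x'\in X$,
\begin{multline*}
\Big|f(x')-f(x)-\frac{Y(x)+Y(x')}{2}\cdot(x'-x)\Big| \\
\leq\frac{\theta}{4}|x'-x|^2-\frac{1}{4\theta}|Y(x')-Y(x)|^2.
\end{multline*}
Then there is $u\in C^1(\R^n;\R)$ with $\theta$-Lipschitz gradient such that $u=f$ and $\nabla u=Y$ on $X$.
\end{lem}

For a function $F$ on the unit circle and two points $\xi,\xi'$ of it, we write $F$ for $F(\xi)$, $F'$ for $F(\xi')$, and $\Delta F=F'-F$.

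\begin{prop} \label{prop:snow}
For every $\eps>0$ there are an integer $d$, a continuous map $h:\overline\D\to\C^d$, holomorphic on $\D$ and injective on $\partial\D$, and a continuous function $S:\partial\D\to\R$ such that, for all $\xi,\xi'\in\partial\D$,
\begin{equation} \label{eq:snow}
|\omega_0(h,h')-\Delta S|\leq\eps|\Delta h|^2.
\end{equation}
\end{prop}

\begin{rem}
The way in which scales are distributed among coordinates below is that of Assouad's embedding theorem {\rm\cite{Assouad}}. The possibility of assigning an area function such as $S$ to a very rough curve is familiar from rough path theory {\rm\cite{LV}}. What we need in addition is that $h$ be holomorphic and $\eps$ small.
\end{rem}

\begin{dem}
Let $b$ be an integer with $\log b\geq4$ and let $N\geq1$. For $k\geq0$ define
\begin{equation*}
p_k(\xi)=2^{-k}\Big(\frac{\xi^{mb^k}}{\sqrt m}\Big)_{1\leq m\leq b^2}\in\C^{b^2}.
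\end{equation*}
With congruences taken modulo $N$, set $d=Nb^2$ and
\begin{equation*}
h=(h_0,\dots,h_{N-1}),\qquad h_j=\sum_{k\equiv j}p_k,\qquad S=\sum_{k<l,\ k\equiv l}\omega_0(p_k,p_l).
\end{equation*}
The series converge uniformly. By symmetry we may assume that $\xi'=e^{it}\xi$ with $0<t\leq\pi$. Let $k_0\geq0$ be the integer for which $\tau:=b^{k_0}t$ lies in $(\pi/b,\pi]$. Then
\begin{equation} \label{eq:pk}
|p_k|\leq C_b2^{-k},\qquad|\Delta p_k|\leq C_b2^{-k}\min(1,b^{k-k_0}),
\end{equation}
where $C_b$ denotes constants depending only on $b$.

We begin with a lower bound for $|\Delta h|$. Summation by parts gives
\begin{equation*}
\Big|\sum_{b<m\leq b^2}\frac{\cos m\tau}{m}\Big|\leq\frac{1}{b\sin(\tau/2)}\leq1,
\end{equation*}
so that
\begin{equation*}
|\Delta p_{k_0}|^2\geq2\cdot4^{-k_0}\sum_{b<m\leq b^2}\frac{1-\cos m\tau}{m}\geq2\cdot4^{-k_0}(\log b-2)\geq4^{-k_0}\log b.
\end{equation*}
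By \eqref{eq:pk}, the other terms $\Delta p_k$ with $k\equiv k_0$ have total norm at most $C_b2^{-N}2^{-k_0}$. If $N$ is large in terms of $b$, we get
\begin{equation} \label{eq:lower}
|\Delta h|^2\geq\tfrac14\,4^{-k_0}\log b.
\end{equation}
In particular $h$ is injective on $\partial\D$.

Next, bilinearity and antisymmetry yield
\begin{equation*}
\omega_0(h,h')-\Delta S=\sum_k\omega_0(p_k,p_k')-\sum_{k<l,\ k\equiv l}\omega_0(\Delta p_k,p_l+p_l').
\end{equation*}
The partial sums of the series $\sum m^{-1}\sin ms$ are bounded by $\pi$, uniformly in $s$. Thus
\begin{equation*}
|\omega_0(p_k,p_k')|=4^{-k}\Big|\sum_{m\leq b^2}\frac{\sin(mb^kt)}{m}\Big|\leq\pi4^{-k}\min(1,b^{k+2-k_0}).
\end{equation*}
Since $b\geq8$, the first sum is at most $C_04^{-k_0}$ in modulus, with $C_0$ an absolute constant. In the second sum we have $l\geq k+N$, so by \eqref{eq:pk} its modulus is at most
\begin{equation*}
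C_b2^{-N}\sum_k4^{-k}\min(1,b^{k-k_0})\leq C_b2^{-N}4^{-k_0}.
\end{equation*}
For large $N$, comparison with \eqref{eq:lower} gives \eqref{eq:snow} with the constant $4(C_0+1)/\log b$. It is enough to choose first $b$ and then $N$ large.
\end{dem}

\noindent{\bf Proof of Theorem~\ref{thm:disc}:}
Apply Proposition~\ref{prop:snow} with $\eps=(\theta-\theta^{-1})/4$. Set $n=2d$ and $g=(h,ih)=x+iy$. On $\partial\D$ we have
\begin{equation*}
|\Delta x|=|\Delta y|=|\Delta h|,\qquad x\cdot y=0,
\end{equation*}
and therefore
\begin{equation*}
\tfrac12(y+y')\cdot\Delta x=-\tfrac12\omega_0(g,g')=-\omega_0(h,h').
\end{equation*}
The map $x$ is injective on $\partial\D$, so we may define $f(x(\xi))=-S(\xi)$ and $Y(x(\xi))=y(\xi)$. The hypothesis of Lemma~\ref{lem:wells} on $x(\partial\D)$ is then exactly \eqref{eq:snow}. We also set $f=0$ and $Y=0$ outside a large ball. The hypothesis continues to hold, because for a pair made of one point of each kind the term $\frac\theta4|x'-x|^2$ dominates all the others. Lemma~\ref{lem:wells} provides $u$.

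Let $K$ be the part of $M$ above a closed ball containing $x(\partial\D)$. A polynomial without zeros on $K$ has a continuous logarithm there, hence winding number zero along $g|_{\partial\D}$. Thus $g(\overline\D)\subset\widehat K$. If $g(\D)$ were contained in $M$, Stokes' theorem would give
\begin{equation*}
\int_{|\xi|<1/2}g^*\omega_0=-\int_{|\xi|=1/2}y\cdot\dd x=-\int_{|\xi|=1/2}\dd(u\circ x)=0,
\end{equation*}
which is impossible for a non-constant holomorphic map.
\hspace{\stretch{1}}$\Box$

\subsection{One Singular Point}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The previous example needs a large dimension and is built on a fractal curve. The next one relies on a different mechanism: a zero-free region spreads out of the singular point along an infinite chain of polydiscs.

\begin{thm} \label{thm:point}
Let $n\geq2$. There is a compactly supported bi-Lipschitz homeomorphism $\kappa$ of $\C^n$ such that
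\begin{enumerate}[{\rm(i)}]
\item
$\kappa$ is a $C^\infty$ symplectomorphism of $\C^n\setminus\{0\}$, and $|\kappa(z)-z|\leq Ce^{-c/|z|}$,
\item
for every $r>0$, the rational hull of $\kappa(\{x\in\R^n\mid|x|\leq r\})$ has non-empty interior in $\C^n$.
\end{enumerate}
\end{thm}

We first describe one link of the chain. Set $r_m=4^{m-n}/(20n)$ for $1\leq m\leq n$, and
\begin{eqnarray*}
P & = & \{z \mid |z_m|<2r_m\text{ for }1\leq m\leq n\},\\
Q & = & \{z \mid |z_1-1|\leq4r_n,\ |z_m|\leq r_m\text{ for }2\leq m\leq n\}.
\end{eqnarray*}
For $s=(s_2,\dots,s_n)\in\{\pm1\}^{n-1}$, let
\begin{equation*}
A_s=\prod_{m=2}^n\{z_m \mid |z_m|=r_m,\ s_m\Re z_m\geq0\},\qquad a_s=(s_2r_2,\dots,s_nr_n).
\end{equation*}
The sets $A_s$ cover the torus $A=\prod_{m\geq2}\{|z_m|=r_m\}$, and $a_s$ belongs to $A_{s'}$ only for $s'=s$.

Let $\Omega\subset\C$ be the union of the disc $\{|z_1-1|\leq4r_n\}$ and a segment in the open first quadrant joining this disc to a point $z_1^0$ with $|z_1^0|<r_1$. By thickening $\Omega$ by different small amounts, we obtain closed smooth Jordan domains $\Omega_s$ with pairwise disjoint boundaries such that
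\begin{equation} \label{eq:Omega}
\Omega\subset\mathrm{int}\,\Omega_s,\qquad\Omega_s\subset\{\Re z_1>0\}\setminus(0,\tfrac12].
\end{equation}
Each curve $\partial\Omega_s$ enters the disc $\{|z_1|<r_1\}$. Split it into a short closed arc $\gamma_s^0$ inside that disc and the complementary closed arc $\gamma_s$. Finally set
\begin{equation*}
W_s=\gamma_s\times A_s,\qquad X_s=W_s\cup(\Omega_s\times\{a_s\}).
\end{equation*}
As a product of arcs, $W_s$ is a Lagrangian cube. The sets $X_s$ are compact, connected and pairwise disjoint, and $X_s$ contains the real point $(1,a_s)$.

\begin{lem}[Propagation] \label{lem:prop}
Let $K$ be a set which contains, for each $s$, the cube $W_s$ and a path in $P$ joining the two ends of $\gamma_s\times\{a_s\}$. If a polynomial $f$ has a continuous logarithm on $K$ and no zero in $P$, then it has no zero in $Q$.
\end{lem}

\begin{dem}
The winding number of $f$ along the loop formed by $\gamma_s\times\{a_s\}$ and the given path is zero. As $P$ is convex and free of zeros, we may replace this path by $\gamma_s^0\times\{a_s\}$. So the winding number along $\partial\Omega_s\times\{a_s\}$ is zero.

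Now $\partial\Omega_s\times A_s\subset W_s\cup P$ contains no zero, and $A_s$ is connected. The winding number along $\partial\Omega_s\times\{a\}$ is therefore zero for all $a\in A_s$, and $f$ does not vanish on $\Omega_s\times A_s$. Taking the union over $s$, we see that $f$ does not vanish on $\Omega\times A$.

We then fill in the circles $\{|z_m|=r_m\}$ one after another. At each stage, the winding number along the circle being filled is independent of the other variables, since these range over a connected set. It is zero for $z_1=z_1^0$, because the corresponding disc lies in $P$. In the end $f$ has no zero on $\Omega\times\prod_{m\geq2}\{|z_m|\leq r_m\}$, which contains $Q$.
\end{dem}

The next lemma places such a configuration on a Hamiltonian image of $\R^n$. It rests on the standard extension of isotropic isotopies, in the following form.

Let $\iota_t$, $0\leq t\leq1$, be a smooth family of isotropic embeddings of a cube into an open set $U$. The $1$-form $\omega_0(\partial_t\iota_t,D\iota_t\,\cdot\,)$ on the cube is closed, hence equal to some $\dd k_t$. Choose $H_t\in C^\infty_c(U)$, smoothly in $t$, with value $k_t$ and differential $\omega_0(\partial_t\iota_t,\cdot\,)$ along the image of $\iota_t$. Its Hamiltonian flow carries $\iota_0$ to $\iota_t$. Suppose now that the cube is an interval, that $\iota_t$ is stationary near its ends, and that $\int_{\iota_t}x\cdot\dd y$ does not depend on $t$. Then $k_t$ can be taken to vanish near both ends, and $H_t$ can be supported in an arbitrarily small neighbourhood of the remaining part of the arc.

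\begin{lem}[Insertion] \label{lem:insert}
Let $U_s$ be a connected open neighbourhood of $X_s$. There is a Hamiltonian diffeomorphism $\kappa_s$, compactly supported in $U_s$, such that $\kappa_s(\R^n\cap U_s)$ contains $W_s$ and a path in $P$ joining the two ends of $\gamma_s\times\{a_s\}$.
\end{lem}

\begin{dem}
We drop the index $s$. Lengthening the arcs slightly, we obtain a Lagrangian cube $W^+\subset U$ with $W$ in its relative interior. It can be moved into $\R^n$ through Lagrangian embeddings in $U$, as follows. Shrink it within itself to a very small cube, and flatten it onto its tangent space by rescaling. Then transport it along a path in $U$ ending in $\R^n$, while a path of unitary matrices turns it parallel to $\R^n$. This gives a Hamiltonian diffeomorphism $\kappa'$, compactly supported in $U$, with $W^+\subset\kappa'(\R^n)$.

The arc $\beta_1=\gamma^0\times\{a\}$ lies in $P\cap U$, meets $W$ only at its ends, and lies in $W^+$ near them. Since $n\geq2$, there is an embedded arc $\beta_0\subset W^+$ which agrees with $\beta_1$ near the ends and meets $W$ nowhere else. With fixed ends, $\beta_0$ is homotopic in $W^+$ to $\gamma\times\{a\}$, which is in turn homotopic to $\beta_1$ across the disc $\Omega_s\times\{a\}\subset U$.

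The cube $W$ has a neighbourhood in $U$ which is diffeomorphic to $\R^{2n}$ and in which it is flat. By van Kampen's theorem, the inclusion $U\setminus W\subset U$ is an isomorphism on fundamental groups. The middle parts of $\beta_0$ and $\beta_1$ are therefore homotopic in $U\setminus W$. As $2n\geq4$, general position turns this homotopy into a smooth isotopy $\beta_t$ of embedded arcs in $U$, stationary near the ends and meeting $W$ only at the ends.

We still have to make $\int x\cdot\dd y$ constant. This is done by the small oscillations customary in $h$-principle arguments \cite{EM}. Choose a small ball $B\subset(P\cap U)\setminus W$, centred on the stationary part, which meets each $\beta_t$ only in a fixed subarc of $\beta_1$. On this subarc, with parameter $\tau$, the coordinate $z_1$ is an embedding and $z_2$ is constant. Add to $z_2$ the quantity
\begin{equation*}
\chi(\tau)(\cos N\tau+i\mu\sin N\tau),\qquad-1\leq\mu\leq1,
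\end{equation*}
where $\chi\not\equiv0$ is a real cutoff function, small enough for the subarc to stay in $B$. The arcs remain embedded, and $\int x\cdot\dd y$ changes by $\mu c_N$, where $c_N=\frac N2\int\chi^2+O(1)$ does not depend on $\mu$.

Take $N$ large. First switch the perturbation on with $\mu=0$, which leaves the integral unchanged. Then run the isotopy $\beta_t$, with $\mu=\mu(t)$ chosen to keep the integral constant. The resulting isotopy takes $\beta_0$ to an arc in $P$. It is induced by a Hamiltonian diffeomorphism $\kappa''$ compactly supported in $U\setminus W$, and $\kappa''\circ\kappa'$ has the required properties.
\end{dem}

To join the links, let $\Pi(w_1,\dots,w_n)=(w_n,w_1,\dots,w_{n-1})$ and $e_1=(1,0,\dots,0)$, and set
\begin{equation*}
R_\rho(w)=e_1+\rho\,\Pi w,\qquad1\leq\rho\leq2.
\end{equation*}
Since $r_m=4r_{m-1}$, we have
\begin{equation} \label{eq:nest}
R_\rho(P)\subset Q.
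\end{equation}

\begin{lem}[Disjointness] \label{lem:disjoint}
Let $U_s$ be the open $\eta$-neighbourhood of $X_s$, and let $U=\bigcup_sU_s$. For small $\eta>0$ the sets $U_s$ are pairwise disjoint, and $U$ is disjoint from $R_{\rho_1}\cdots R_{\rho_j}(U)$ for all $j\geq1$ and all $\rho_1,\dots,\rho_j\in[1,2]$.
\end{lem}

\begin{dem}
The first assertion is clear. Let $X=\bigcup_sX_s$, $w\in X$ and $z=R_\rho(w)$. Then $|z_1-1|=\rho r_n$, so $z_1\in\Omega$ and $z$ lies in no $W_s$. Moreover $z_2=\rho w_1\neq\pm r_2$ by \eqref{eq:Omega}, so $z$ lies in no $\Omega_s\times\{a_s\}$. Thus $X\cap R_\rho(X)=\emptyset$, and the case $j=1$ follows by compactness in $\rho$.

For $j\geq2$, assume $\eta\leq r_n$ and use the linear form $\Sigma(z)=\sum_{m\geq2}\Re z_m$. On $U$ we have $\Sigma\leq2nr_n=1/10$, and all coordinates have real part at least $-2r_n$. With $\tau_0=1$ and $\tau_i=\rho_1\cdots\rho_i$,
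\begin{equation*}
R_{\rho_1}\cdots R_{\rho_j}(w)=\sum_{i=0}^{j-1}\tau_i\Pi^ie_1+\tau_j\Pi^jw.
\end{equation*}
At least one of $\Pi^{j-2}e_1$ and $\Pi^{j-1}e_1$ differs from $e_1$. For $w\in U$, the value of $\Sigma$ at this point is therefore at least
\begin{equation*}
\tau_{j-2}-2nr_n\tau_j\geq\tau_{j-2}(1-8nr_n)\geq3/5,
\end{equation*}
and the point is not in $U$.
\end{dem}

\noindent{\bf Proof of Theorem~\ref{thm:point}:}
Fix the sets $U_s$ by Lemma~\ref{lem:disjoint}, and let $\kappa_*$ be the composition of the maps $\kappa_s$ of Lemma~\ref{lem:insert}. For $j$ larger than some large $j_0$, set
\begin{equation*}
\ell_j=\frac{1}{j\log^2j},\qquad c_j=\sum_{i>j}\ell_i\Pi^{-i}e_1,\qquad T_j(w)=c_j+\ell_j\Pi^{-j}w.
\end{equation*}
The maps $T_j$ are complex affine, preserve $\R^n$, and multiply $\omega_0$ by constants. They satisfy $T_j=T_{j+1}\circ R_\rho$ with $\rho=\ell_j/\ell_{j+1}\in[1,2]$. By Lemma~\ref{lem:disjoint}, the sets $T_j(U)$ are pairwise disjoint. Each has diameter $O(\ell_j)$ and lies at distance comparable to $1/\log j$ from the origin. Define
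\begin{equation*}
\kappa=T_j\circ\kappa_*\circ T_j^{-1}\quad\text{on }T_j(U),\qquad\kappa=\mathrm{Id}\quad\text{elsewhere}.
\end{equation*}
This is a compactly supported homeomorphism, smooth and symplectic away from $0$. The derivatives of $\kappa$ and $\kappa^{-1}$ are bounded by those of $\kappa_*$ and $\kappa_*^{-1}$, so $\kappa$ is bi-Lipschitz. On $T_j(U)$ we have $|\kappa(z)-z|\leq C/j\leq Ce^{-c/|z|}$. This proves (i).

Let $K=\kappa(\{x\in\R^n\mid|x|\leq r\})$. There is $j_1$, depending only on $r$, such that
\begin{equation*}
\kappa_*(\R^n\cap U)\subset T_j^{-1}(K)\qquad\text{for all }j\geq j_1.
\end{equation*}
Let $f$ be a polynomial without zeros on $K$. Since $K$ is a topological ball, $f$ has a continuous logarithm on $K$. Since $f(0)\neq0$, it has no zero in $T_j(P)$ when $j$ is large enough.

If $j>j_1$ and $f$ has no zero in $T_j(P)$, Lemma~\ref{lem:prop} applied to $f\circ T_j$ shows that $f$ has no zero in $T_j(Q)$. By \eqref{eq:nest}, this set contains $T_{j-1}(P)$. By downward induction, $f$ has no zero in the open set $T_{j_1}(P)$. As $j_1$ does not depend on $f$, this set is contained in $\widehat K$.
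\hspace{\stretch{1}}$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix: Gaussian Integrals over Lipschitz Graphs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $M=\{x+i\psi(x)\mid x\in\R^n\}$, where $\psi$ is $\theta$-Lipschitz and $\theta<1$. For $z\in M$ and $t>0$ we have
\begin{equation} \label{eq:gauss}
\int_Me^{-tq(z-\zeta)}\,\dd\zeta=(\pi/t)^{n/2}.
\end{equation}
To see this, translate so that $z=0$ and $\psi(0)=0$, and suppose first that $\psi$ is smooth. The holomorphic $n$-form $e^{-tq(\zeta)}\dd\zeta$ is closed. Apply Stokes' theorem to the map $(s,x)\mapsto x+is\psi(x)$ on $[0,1]\times\{|x|\leq R\}$. The lateral boundary contributes $O(R^ne^{-t(1-\theta^2)R^2})$. Letting $R\to\infty$ shows that the integral over $M$ equals the integral over $\R^n$.

In general, mollify $\psi$ and subtract the value at $0$. The resulting maps are smooth, $\theta$-Lipschitz and vanish at $0$. They converge uniformly to $\psi$, and their derivatives converge almost everywhere to $D\psi$. Formula \eqref{eq:gauss} follows by dominated convergence.

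\end{document}
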